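\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\ABD}{\mathrm{ABD}(B,\mathrm{PQ})}
\newcommand{\Log}{\mathrm{LOGSPACE}}
\newcommand{\PL}{{\oplus}\mathrm{LOGSPACE}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Sig}{\Sigma_2^{\mathrm{p}}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\eqv}{\leftrightarrow}

\title{A Short Proof of the Classification of\\
Propositional Abduction in Post's Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propositional abduction asks whether an observation can be explained from a
knowledge base and a set of hypotheses. Creignou, Schmidt and Thomas classified
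the complexity of this question for every finite set of allowed connectives,
when the observation is a positive literal. We give a short proof of their
theorem that assumes no earlier result on abduction. All cases are read off from
one criterion, and the six minimal hard clones are handled together by two
identities. In the affine case the problem reduces to two linear systems, which
sharpens the known bounds to $\PL$-completeness. Post's lattice is used only to
see that no case is missing, and we also prove this directly.
\end{abstract}

\section{Introduction}

This paper concerns the complexity of abduction, the kind of reasoning that
leads from an observation back to a possible cause. In the propositional setting
one is given a knowledge base $\Gamma$, a set $A$ of hypotheses and a
manifestation $q$. An \emph{explanation} is a set of literals over $A$ that is
consistent with $\Gamma$ and, together with $\Gamma$, entails $q$.

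Eiter and Gottlob~\cite{EG95} proved that the existence of an explanation is a
$\Sig$-complete problem. Easier fragments have been sought in two frameworks. In
Schaefer's, $\Gamma$ is a conjunction of constraints from a fixed
language~\cite{CZ06,NZ08}. In Post's, which Lewis~\cite{Lew79} first applied to
satisfiability, the connectives of $\Gamma$ come from a fixed finite set $B$.
Creignou, Schmidt and Thomas settled the latter setting. By their main
theorem~\cite[Theorem~4.1]{CST}, the clone generated by $B$ determines whether
the problem is $\Sig$-complete, $\NP$-complete, $\PL$-hard and in $\PT$, or in
$\Log$.

Their proof is the only one known to us. In the hard cases it simulates both
truth constants and locates the enlarged clones in Post's lattice. It then
imports $\Sig$-hardness from~\cite{EG95}, and obtains $\NP$-hardness from
2-in-3-SAT by a gadget with an auxiliary hypothesis for each clause. The affine
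algorithm is imported from Zanuttini~\cite{Zan03}.

We dispense with the simulation of the constant $0$, the computations in the
lattice, the gadget and both imported theorems. Two observations make this
possible. First, an explanation exists exactly when some assignment to $A$ is
compatible with $q=1$ but not with $q=0$. So a reduction need only be examined
at these two values, and $q$ itself can serve as the constant $0$. Second, the
six minimal hard clones are generated by functions $g(x,y,z)$ or $g(x,y,\neg z)$
with
\[
  g(1,y,z)=y\lor z \qquad\text{and}\qquad g(x,0,z)=x\land z ,
\]
and the reductions need to know nothing else about $g$. Each lower bound becomes
a one-line knowledge base, built directly from the standard complete problem of
its class. In the affine case the first observation yields two linear systems,
and hence an upper bound of $\PL$ that matches the lower bound of~\cite{CST}.

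Several ingredients come from earlier work. The first observation is a special
case of Zanuttini's projection criterion~\cite[Proposition~1]{Zan03}. Replacing
$1$ by a fresh variable and balancing long formulae are standard devices, also
used in~\cite{CST}. Our logspace algorithm and our $\PL$-hardness reduction are
close to the ones given there. Clauses extended by $q$, the formula
$q\lor\bigvee(x\land x')$, and the substitution of $q$ for $0$ occur
in~\cite[Sections~4.2 and~5]{CST} for other variants of abduction, and reducing
from $\exists\forall$-formulae goes back to~\cite{EG95}. Our contribution is the
uniform direct argument and the test for the affine case.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:problem}
defines the problem and proves two short lemmas. The theorem is proved in
Section~\ref{sec:main}. As in~\cite{CST}, Post's lattice tells us that its cases
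are exhaustive. Section~\ref{sec:post}, which a reader who accepts the lattice
may skip, proves this from scratch. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Complexity theory.}
All reductions are logspace many-one reductions. We use three standard complete
problems.
\begin{itemize}\itemsep0pt
\item Satisfiability of a 3-CNF formula is $\NP$-complete~\cite{Pap94}.
\item Truth of $\exists X\,\forall Y\,\neg\psi$, for a 3-CNF formula $\psi$ over
  $X\cup Y$, is $\Sig$-complete~\cite{Sto77,Wra77}.
\item Solvability of a linear system over $GF(2)$ is $\PL$-complete. This class
  is contained in $\PT$ and is closed under complement, intersection and
  logspace reductions~\cite{BDHM92}; see also~\cite{ABISV09}.
\end{itemize}

\paragraph{Clones of Boolean functions.}
A \emph{clone} is a set of Boolean functions that contains the projections and
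is closed under composition, and $[B]$ is the clone generated by $B$. The clones
$\cl M$ and $\cl L$ consist of the monotonic and of the affine functions. The
clones $\cl E$, $\cl V$ and $\cl N$ consist of the constants together with,
respectively, the conjunctions of variables, the disjunctions of variables, and
the literals. The other clones we need are specified by their usual
bases~\cite[Table~1]{CST}. These are $x\oplus y\oplus z$ for $\cl L_2$ and, up
to the order of the arguments, the following.
\begin{center}
\begin{tabular}{cccc}
\toprule
$g(x,y,z)$ & $g(0,1,z)$ & $g(x,y,z)$ generates & $g(x,y,\neg z)$ generates\\
\midrule
$y\lor(x\land z)$ & $1$ & $\cl S_{00}$ & $\cl S_{02}$\\
$x\land(y\lor z)$ & $0$ & $\cl S_{10}$ & $\cl S_{12}$\\
$\mathrm{majority}(x,y,z)$ & $z$ & $\cl D_2$ & $\cl D_1$\\
\bottomrule
\end{tabular}
\end{center}
In all three rows,
\begin{equation}\label{eq:g}
  g(1,y,z)=y\lor z, \qquad g(x,0,z)=x\land z .
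\end{equation}

\begin{fact}[Post~\cite{Pos41}; proved in Section~\ref{sec:post}]\label{fact:post}
Let $\cl C$ be a clone contained in none of $\cl E$, $\cl V$, $\cl N$. If
$\cl C\subseteq\cl L$, then $\cl C$ contains $\cl L_2$. If
$\cl C\subseteq\cl M$, then it contains $\cl S_{00}$, $\cl S_{10}$ or $\cl D_2$.
Otherwise it contains $\cl S_{02}$, $\cl S_{12}$ or $\cl D_1$.
\end{fact}

\paragraph{Propositional formulae.}
Throughout, $B$ is a fixed finite set of Boolean functions, and a
\emph{$B$-formula} is a formula with connectives from $B$. Such formulae can be
evaluated in logarithmic space~\cite{Lyn77,Sch10}. Consequently, if $B$ is
contained in $\cl E$, $\cl V$ or $\cl L$ (note that $\cl N\subseteq\cl L$), then
the constant, conjunction, disjunction or affine function computed by a
$B$-formula can be found in logarithmic space. Indeed, evaluate the formula at
the all-$0$ assignment (all-$1$ for $\cl E$); a variable is present exactly when
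flipping it changes the value.

Long chains of the associative connectives $\lor$ and $\eqv$ are always
bracketed as balanced binary trees, so they have logarithmic depth.

\section{The Abduction Problem}\label{sec:problem}

An instance of $\ABD$ is a triple $(\Gamma,A,q)$, where $\Gamma$ is a finite set
of $B$-formulae, $A\subseteq\Vars(\Gamma)$, and
$q\in\Vars(\Gamma)\setminus A$. The question is whether it has an explanation,
that is, a set $E$ of literals over $A$ such that $\Gamma\land E$ is satisfiable
and entails $q$. For $c\in\{0,1\}$ put
\[
  T_c=\{\alpha\colon A\to\{0,1\}\mid
        \alpha\text{ extends to a model of $\Gamma$ with } q=c\}.
\]

\begin{lemma}\label{lem:crit}
An explanation exists if and only if $T_1\setminus T_0\neq\emptyset$.
\end{lemma}

\begin{proof}
If $E$ is an explanation, the restriction to $A$ of any model of
$\Gamma\land E$ lies in $T_1\setminus T_0$. Conversely, the literals true under
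some $\alpha\in T_1\setminus T_0$ form an explanation.
\end{proof}

The second lemma lets our reductions use connectives from $[B\cup\{1\}]$.

\begin{lemma}\label{lem:trans}
Fix a finite set $F\subseteq[B\cup\{1\}]$ of functions that depend on all their
arguments. An instance of size $n$ made of $F$-formulae of depth $O(\log n)$ can
be transformed in logarithmic space into an instance of $\ABD$ with the same
sets $T_0$ and $T_1$.
\end{lemma}

\begin{proof}
Replace each connective by a fixed $(B\cup\{1\})$-formula that computes it. No
variable is lost. The depth remains $O(\log n)$, so the result has polynomial
size and can be printed by a depth-first traversal that stores $O(1)$ bits per
level. Then replace $1$ by a fresh variable $t\notin A$ and add the formula $t$
to $\Gamma$.
\end{proof}

\section{The Complexity of $\ABD$}\label{sec:main}

\begin{theorem}[Creignou, Schmidt and Thomas~\cite{CST}]\label{thm:main}
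For every finite set $B$ of Boolean functions, $\ABD$ is
\begin{enumerate}\itemsep0pt
\item $\Sig$-complete if $[B]$ contains $\cl S_{02}$, $\cl S_{12}$ or $\cl D_1$;
\item $\NP$-complete if $[B]\subseteq\cl M$ and $[B]$ contains $\cl S_{00}$,
  $\cl S_{10}$ or $\cl D_2$;
\item in $\PT$ and $\PL$-hard if $\cl L_2\subseteq[B]\subseteq\cl L$;
\item in $\Log$ otherwise.
\end{enumerate}
\end{theorem}

By Fact~\ref{fact:post}, in the last case $[B]$ lies in $\cl E$, $\cl V$ or
$\cl N$. The theorem therefore follows from the four propositions below. Each of
them applies Lemma~\ref{lem:crit}, and each reduction is followed by the
translation of Lemma~\ref{lem:trans}.

\begin{proposition}\label{prop:log}
If $[B]$ is contained in $\cl E$, $\cl V$ or $\cl N$, then $\ABD\in\Log$.
\end{proposition}

\begin{proof}
Reject if some formula of $\Gamma$ is constantly false, and ignore those that
are constantly true. For $\cl E$ and $\cl N$, what remains amounts to a set of
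literals. If $q$ is among them then $T_0=\emptyset$, and otherwise
$T_1\subseteq T_0$. So accept exactly when the literals are consistent and
include $q$.

For $\cl V$, what remains is a set of positive clauses, which we view as sets of
variables. An assignment to $A$ with zero set $Z$ lies in $T_1\setminus T_0$
exactly when $Z$ contains no clause but $Z\cup\{q\}$ contains a clause $C$. In
that case $C\setminus\{q\}$ has the same property as $Z$. So it suffices to try
$Z=C\setminus\{q\}$ for each clause $C\subseteq A\cup\{q\}$.
\end{proof}

\begin{proposition}\label{prop:aff}
If $\cl L_2\subseteq[B]\subseteq\cl L$, then $\ABD$ is $\PL$-complete.
\end{proposition}

\begin{proof}
Write $\Gamma$ as a linear system $Hv=b$ over $GF(2)$, and let $K$ be the space
of solutions of $Hv=0$ that vanish on $A$. The models of $\Gamma$ with a given
restriction to $A$, if there are any, form a coset of $K$. Hence $T_0=T_1$ if
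some $v\in K$ has $v_q=1$, and $T_0\cap T_1=\emptyset$ otherwise. So an
explanation exists exactly when
\[
  \{Hv=b,\ v_q=1\}\text{ is solvable}\quad\text{and}\quad
  \{Hv=0,\ v|_A=0,\ v_q=1\}\text{ is not}.
\]
This test is in $\PL$.

For hardness, $x\eqv y=x\oplus y\oplus1$ lies in $[B\cup\{1\}]$. Given a
nonempty linear system, take $A=\emptyset$, and for each equation
$x_1+\dots+x_k=c$ put into $\Gamma$ the formula
\[
  q\eqv x_1\eqv\cdots\eqv x_k \ \text{ if } c=1,\qquad
  q\eqv q\eqv x_1\eqv\cdots\eqv x_k \ \text{ if } c=0.
\]
A chain of equivalences holds when an even number of its members are false. So
the all-$1$ assignment is a model, and the models with $q=0$ are the bitwise
complements of the solutions of the system. Thus an explanation exists exactly
when the system is unsolvable.
\end{proof}

\begin{proposition}\label{prop:np}
If $[B]\subseteq\cl M$ and $[B]$ contains $\cl S_{00}$, $\cl S_{10}$ or
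$\cl D_2$, then $\ABD$ is $\NP$-complete.
\end{proposition}

\begin{proof}
For membership, guess $\alpha$. By monotonicity, $\alpha\in T_c$ is tested by
evaluating $\Gamma$ under $\alpha$ with $q=c$ and all other variables set to
$1$.

For hardness, $[B]$ contains a function $g$ from the table, and
$\lor\in[B\cup\{1\}]$ by~\eqref{eq:g}. Let $\psi$ be a 3-CNF formula with
variables $X$. Replace each literal $\neg x$ by a new variable $x'$ to get a set
$\psi'$ of positive clauses. Take $A=\{x,x'\mid x\in X\}$ and
\[
  \Gamma=\psi'\cup\{x\lor x'\mid x\in X\}\cup
         \Bigl\{\,q\lor\bigvee_{x\in X}g(x,q,x')\Bigr\}.
\]
The last formula is true at $q=1$, and by~\eqref{eq:g} it becomes
$\bigvee_x(x\land x')$ at $q=0$. So $T_1\setminus T_0$ consists of the models of
$\psi'$ in which exactly one of $x,x'$ is true for every $x$. These are the
models of $\psi$, extended by $x'=\neg x$.
\end{proof}

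\begin{proposition}\label{prop:sig}
If $[B]$ contains $\cl S_{02}$, $\cl S_{12}$ or $\cl D_1$, then $\ABD$ is
$\Sig$-complete.
\end{proposition}

\begin{proof}
For membership, guess $\alpha$ and ask an $\NP$ oracle whether $\alpha\in T_1$
and whether $\alpha\in T_0$.

For hardness, $[B]$ contains $g(x,y,\neg z)$ for some $g$ from the table.
By~\eqref{eq:g}, $[B\cup\{1\}]$ contains $g(1,y,\neg z)=z\to y$, and hence
$(z\to y)\to y=y\lor z$. Given $\exists X\,\forall Y\,\neg\psi$, where $\psi$ is
in 3-CNF and every variable of $X$ occurs in it, take $A=X$ and
\[
  \Gamma=\{\,C\lor q\mid C\text{ is a clause of }\psi\,\}.
\]
Each $C\lor q$ is built from $q$ by three steps of the form
$\varphi\mapsto x\lor\varphi$ or $\varphi\mapsto(x\to\varphi)$. Now $T_1$
contains every assignment to $X$, and $T_0$ contains those that extend to a
model of $\psi$. So $T_1\setminus T_0\neq\emptyset$ exactly when
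$\exists X\,\forall Y\,\neg\psi$ is true.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Case Distinction without Post's Lattice}\label{sec:post}

Fact~\ref{fact:post} can be read off the lattice, but it does not require the
classification of all clones. Step~1 below is a classical argument, of the kind
found in short proofs of Post's theorem~\cite{Ugo88,Lau06}. We claim no novelty
for it.

\begin{proof}[Proof of Fact~\ref{fact:post}]
Suppose first that $\cl C\subseteq\cl L$. Take a member that depends on two of
its arguments, and identify all its other arguments. This gives
$p(x,y,w)=x\oplus y\oplus u(w)$ for some unary $u$, and then
$p(p(x,y,z),z,z)=x\oplus y\oplus z$.

From now on $\cl C$ lies in none of $\cl E$, $\cl V$, $\cl L$. Put
$\cl C'=[\cl C\cup\{1\}]$. If $\cl C\not\subseteq\cl M$, some member of $\cl C$
violates monotonicity on two inputs that differ in one position. Writing $z$ in
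this position, $x$ at their common ones and $y$ at their common zeros, we get
$h\in\cl C$ with $h(1,0,z)=\neg z$.

\emph{Step 1: $\lor\in\cl C'$.}
If $\cl C\subseteq\cl M$, a function in $\cl C\setminus\cl E$ has a prime
implicate that is a positive clause with at least two variables. Setting all
other variables to $1$ leaves just this clause, and identifying variables gives
$\lor$.

Now let $\cl C\not\subseteq\cl M$. Write a non-affine member as a multilinear
polynomial in the $x_i\oplus1$, and choose an inclusion-minimal monomial of
degree at least two. Set the variables outside it to $1$, and identify all but
one of those inside. The result is a non-affine binary function $k\in\cl C'$. If
$0\in\cl C'$, then $\neg z=h(1,0,z)$ is in $\cl C'$, and suitable negations turn
$k$ into $\lor$. Otherwise every member of $\cl C'$ is $1$ on the all-$1$ input.
Then $k$ is $\land$, $\lor$ or an implication, and $h(1,y,z)$ is $z\to y$ or
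$z\eqv y$. In every case we conclude by
\[
  y\lor z=(z\to y)\to y=(y\eqv z)\eqv(y\land z).
\]

\emph{Step 2: some $g\in\cl C$ has $g(x,x,z)=x$ and $g(1,0,z)=z$.}
By Step~1 and its dual there are $r,s\in\cl C$ with $r(1,y,z)=y\lor z$ and
$s(x,0,z)=x\land z$. We may assume $r(0,0,0)=0$: otherwise $r(x,x,x)$ is the
constant $1$, so $\cl C'=\cl C$ and we can take $r(x,y,z)=y\lor z$. Then
$g(x,y,z)=r(x,y,s(x,y,z))$ has the required values.

\emph{Step 3: the bases.}
The equations of Step~2 are equivalent to~\eqref{eq:g}, and they determine $g$
up to the unary function $g(0,1,z)$. If $\cl C\subseteq\cl M$, this function is
$1$, $0$ or $z$, so $g$ appears in the table. Otherwise put
$f(x,y,z)=g(x,y,h(x,y,z))$, so that $f(x,x,z)=x$ and $f(1,0,z)=\neg z$. If
$f(0,1,z)$ is $1$, $0$ or $\neg z$, then $f$ is the base of $\cl S_{02}$,
$\cl S_{12}$ or $\cl D_1$. If $f(0,1,z)=z$, then $f(x,y,f(y,x,z))$ is the base
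of $\cl D_1$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have proved the main theorem of~\cite{CST} for all finite sets of
connectives, and its affine case is now a completeness result. With
Section~\ref{sec:post} included, the only outside inputs are the standard
complexity results listed in Section~\ref{sec:prelim} and formula evaluation in
logarithmic space.

The further classifications in~\cite{CST}, which concern other manifestations,
positive abduction and counting, are not treated here. For counting, note that
the elements of $T_1\setminus T_0$ correspond to the explanations that mention
every hypothesis. The reductions in Propositions~\ref{prop:np}
and~\ref{prop:sig} are therefore parsimonious.

\end{document}
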